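# A Raman-free fibered photon-pair source that stays single-mode at any brightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filling a hollow-core fiber with a noble gas removes Raman noise from photon-pair generation, but the photons remain spread over several temporal modes. Here we show theoretically how to remove this second defect with one pump and one uniform fiber. The pump is a fundamental soliton that traps the signal photon, and the trap is chosen so that its ground state has the shape of the four-wave mixing source term. We prove an explicit purity bound that holds to all orders in the gain. It includes pump and signal dispersion, self- and cross-phase modulation, and an arbitrary longitudinal phase mismatch. In a phase-matched lossless fiber of length $L$, the impurity is $O(L^{-2/3})$ at every fixed brightness. An analytic design with a 1550 nm idler has, in this model, a purity above 0.999 at one pair per pulse. The standard velocity-matched fiber schemes, with one or two pumps, cannot exceed 0.997 at that brightness even in their ideal limits.

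---

Cordier *et al.* [1] obtained Raman-free photon pairs at room temperature from a xenon-filled inhibited-coupling hollow-core fiber. They measured a coincidence-to-accidentals ratio (CAR) of 2740 and a heralded $g_H^{(2)}(0)$ of 0.002. The platform offers multiband dispersion control [2], and its tuning range has since reached 120 THz [3]. However, the purity measured in [1] was about 0.74, the design bounded it by 0.90, and the source emitted at most 0.026 pairs per pulse. An optimal heralded source needs unit purity at a mean of one pair per pulse, where the probability of heralding a pure single photon reaches its limit of 1/4 [4].

Two main routes to high purity are known in fibers. The first matches the group velocity of one photon to that of the pump and lengthens the fiber [5]. Kerr phases and dispersion limit this approach [6]. In an example of Koefoed and Rottwitt [7], an ideal purity of 0.991 falls to 0.740 with Kerr phases at a pair probability of 0.2, and to 0.783 with dispersion. The second route uses two colliding pumps [8,9] and is much more robust [7]. Both become multimode at finite gain because the interaction does not commute with itself at different positions. This time-ordering effect also appears in crystals, where it has motivated double-pass designs [10] and remains under study [11].

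Temporal confinement offers another way to select a mode. A soliton can bind a weak velocity-matched pulse of another color [12], and temporal traps have been proposed for single-mode quantum dynamics in resonators [13]. The closest idea to ours is that of Presutti and Yanagimoto [14], who form a trap by mode conversion with a phase-inverted pump and propose single-mode squeezing of its ground state.

In this study, one soliton is both the trap and the pump, and a dispersion condition makes it feed only the ground state. Dispersion and Kerr phases then maintain the single mode. A noble gas suits this scheme because it causes no Raman shift of the soliton frequency. Our results are analytical, and we report no experiment or simulation.

## Results

**Fiber design.** Let $\beta_{1j}$, $\beta_{2j}$ and $\gamma_j\propto\omega_j$ be the inverse group velocity, dispersion and Kerr coefficient of the pump, signal and idler ($j=p,s,i$). Besides phase matching, the design has three ingredients.

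First, $\beta_{2p}<0$ and the pump is the soliton

$$A=\sqrt{P_0}\,\mathrm{sech}(t/\tau)\,e^{i\gamma_pP_0z/2},\qquad \gamma_pP_0=|\beta_{2p}|/\tau^2 .$$

Second, $\beta_{1s}=\beta_{1p}$ and $\beta_{2s}<0$. Cross-phase modulation then forms a Pöschl–Teller well for the signal [12]. Its ground state is $\mathrm{sech}^\ell(t/\tau)$, with

$$\ell(\ell+1)=4\,\frac{\omega_s\beta_{2p}}{\omega_p\beta_{2s}}. \tag{1}$$

Third, $\ell=2$, so that this state has the shape of $A^2$. The idler leaves the soliton at the rate $\sigma=\beta_{1i}-\beta_{1p}$, which we take positive.

These conditions are compatible in the tube model [15] used in [2]. We take a constant glass index $n=1.45$ and a dilute gas with a two-term Cauchy law. Up to a term linear in frequency,

$$\frac{\beta}{\beta_0}=\frac{B\nu^3}{3}-\frac1\nu-D\,\frac{\cot\pi\nu}{\nu^2},\qquad \beta_0=\frac{2.405^2\lambda_r}{4\pi R^2},\qquad D=\frac{(n^2+1)w}{\pi R}. \tag{2}$$

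Here $R$ is the core radius, $w$ the wall thickness, $\lambda_r=2w\sqrt{n^2-1}$ and $\nu=\lambda_r/\lambda$. The coefficient $B$ is proportional to the gas density.

Set $\nu_i=0.88$ and $\nu_p=(\nu_s+\nu_i)/2$. Phase matching and velocity matching are then two linear equations for $B$ and $D$ (Table 1).

**Table 1. Two solutions that bracket $\ell=2$.** Primes denote derivatives in $\nu$.

| | $\nu_s=2.27$ | $\nu_s=2.28$ |
|---|---|---|
| Phase matching | $1.5215B+2.8969D=0.30705$ | $1.5484B+2.8967D=0.30914$ |
| Velocity matching | $2.6723B+0.0177D=0.20906$ | $2.7020B-0.0537D=0.20821$ |
| $B,\ D$ | 0.0778, 0.0651 | 0.0783, 0.0648 |
| $\beta_p''/\beta_0,\ \beta_s''/\beta_0$ | −0.342, −0.346 | −0.323, −0.282 |
| $\ell(\ell+1)$ | 5.69 | 6.61 |

By continuity, $\ell=2$ occurs between these points, at $\nu_s\approx2.274$. An idler at 1550 nm then gives a pump at 865 nm and a signal at 600 nm, in three different transmission bands. The fiber has $w\approx650$ nm and $R\approx9.9$ µm, and holds roughly 10 bar of xenon. Its parameters are $\sigma\approx1.0\times10^4$ fs/m and $\beta_{2s}\approx-1.09\times10^3$ fs²/m.

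**Photon-pair source.** We use the standard lossless equations with an undepleted classical pump [6,7], at first without idler dispersion. In the soliton frame, the signal and idler operators obey

$$\begin{aligned}
\partial_za&=-\tfrac i2\beta_{2s}\partial_t^2a+2i\gamma_s|A|^2a+i\sqrt{\gamma_s\gamma_i}\,A^2e^{i\Phi}b^\dagger,\\
(\partial_z+\sigma\partial_t)b&=2i\gamma_i|A|^2b+i\sqrt{\gamma_s\gamma_i}\,A^2e^{i\Phi}a^\dagger .
\end{aligned} \tag{3}$$

As in [7], fabrication disorder enters through an arbitrary function $\Phi'(z)=2\beta_p-\beta_s-\beta_i$.

Define the walk-off length $L_w=\tau/\sigma$, the length $z_0=2\tau^2/|\beta_{2s}|$, and the total mismatch $\Delta\beta=\Phi'+\gamma_pP_0-\ell^2/z_0$. The relevant dimensionless parameters are

$$\varepsilon=\frac{L_w}{z_0},\qquad G=\frac43\gamma_s\gamma_iP_0^2L_wL,\qquad \delta=L_w\Big(\frac1L\int_0^L\Delta\beta^2dz\Big)^{1/2}.$$

From now on, $t$ is in units of $\tau$ and lengths are in units of $z_0$. Write $T=\tanh t$ and

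$$H=-\partial_t^2-\ell(\ell+1)\,\mathrm{sech}^2t+\ell^2 .$$

The normalized ground state $\varphi\propto\mathrm{sech}^\ell t$ has $H\varphi=0$. For $\ell>1$, the rest of the spectrum starts at $2\ell-1$. Also set

$$h=\ell(\ell+1)\frac{\omega_i}{\omega_s},\quad \kappa^2=\frac{\ell(\ell+1)h}{3},\quad f=\frac{\sqrt3}{2}\mathrm{sech}^2t,\quad F=fe^{-i\varepsilon hT}.$$

We remove the factor $e^{i\ell^2z}$ from $a$ and put $c=e^{i\varepsilon hT}b^\dagger$. Equation (3) becomes

$$\partial_za=-iHa+i\kappa e^{i\theta}\Pi Fc,\qquad (\partial_z+\varepsilon^{-1}\partial_t)c=-i\kappa e^{-i\theta}F^*a, \tag{4}$$

where $\theta'=z_0\Delta\beta$. The gain per unit length is $\Gamma=\kappa^2\varepsilon$, and $G=\Gamma L$.

In (4) we have restricted the signal to a band, using the projector $\Pi$ onto $H\le E_c$. Without this restriction the parabolic dispersion law has a spurious second phase-matching point, which in our design is detuned by several times the optical frequency. The result below holds for every cutoff $0<E_c\le1/\varepsilon$. In our example this allows detunings beyond 100 THz, so no narrow filter is implied.

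The output signal has the form $a(L)=Ua(0)+Vc(0)$. For vacuum input, its coherence operator is $N=VV^\dagger$. The mean pair number and the modal purity, which are the same for both arms, are

$$\mu=\mathrm{tr}N,\qquad P=\mathrm{tr}N^2/\mu^2=g^{(2)}_{NH}(0)-1 .$$

This is the purity measured in [1] through the non-heralded coherence $g^{(2)}_{NH}$.

**Theorem 1.** *Assume $\omega_i\le\omega_s/2$, $|\ell-2|\le0.2$ and $\varepsilon\le1/400$. For any $G>0$, put $\mu_0=e^G-1$ and*

$$\eta=(1+G)\sqrt{L_w/L}+(1+G)^2\Big(2.1\,\varepsilon+\delta+\tfrac12|\ell-2|\Big). \tag{5}$$

*If $\eta<1$, the solution of (4) satisfies*

$$(1-\eta)^2\le\frac{\mu}{\mu_0}\le(1+\eta)^2,\qquad \frac{\langle\varphi|N|\varphi\rangle}{\mu}\ge1-\eta^2,\qquad P\ge(1-\eta^2)^2. \tag{6}$$

The proof is in Supplementary Note 1. Physically, the trapped mode is amplified by successive slices of idler vacuum, like an oscillator driven by a pulsed two-mode squeezing interaction [16]. The condition $\ell=2$ suppresses direct emission into other modes. The spectral gap suppresses the transfer between modes that time ordering would otherwise cause.

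For a given fiber cross-section and fixed $G$, the physical length scales as $\tau^3$. Both $\varepsilon$ and $\sqrt{L_w/L}=\kappa\varepsilon/\sqrt G$ scale as $1/\tau$. For $\ell=2$ and $\delta=0$, it follows that

$$1-P=O(L^{-2/3})\quad\text{at every fixed brightness.}$$

With $\tau=30$ fs, our design has $\varepsilon=1.8\times10^{-3}$, $L_w=3.0$ mm and $G/L=5.1\times10^{-3}$ m⁻¹. Table 2 evaluates the bound.

**Table 2. Guaranteed purity in model (4), for $\ell=2$ and $\delta=0$.**

| Pairs per pulse $\mu_0$ | Length | $\eta$ | $P$ at least |
|---|---|---|---|
| 0.01 | 2.0 m | 0.044 | 0.996 |
| 0.1 | 19 m | 0.019 | 0.9992 |
| 1 | 136 m | 0.019 | 0.9992 |

Disorder enters (5) only through the phase acquired over one walk-off length. In the last row, any mismatch profile with an rms value of 1 m⁻¹ leaves $P>0.998$, although the accumulated phase can exceed 100 rad.

The limit of unit purity also survives higher-order dispersion.

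**Theorem 2.** *Fix $G$, $E_c$ and $\ell=2$, and let $\tau\to\infty$ with $\delta\to0$. Extend (4) as follows.*

- *The signal has any dispersion law with the stated $\beta_{1s}$ and $\beta_{2s}$ and a bounded third derivative.*
- *The idler has any real dispersion law that is analytic in a strip around the real frequency axis. In that strip, its walk-off is bounded and has real part at least $\sigma_{\min}>0$.*
- *The pump is any stationary pulse with normalized envelope $\mathrm{sech}\,t+O(\varepsilon e^{-3|t|/4})$.*

*Then $N\to\mu_0|\varphi\rangle\langle\varphi|$ in trace norm, and hence $P\to1$.*

The proof is in Supplementary Note 2.

For comparison, consider the ideal limits of the two established fiber schemes. These are the single-pump scheme with infinite walk-off [5], and the complete collision with each photon matched to one pump [9]. Even with dispersion and Kerr phases switched off, and for all pump shapes, both obey

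$$1-P\ge\frac{\ln^4(1+\mu)}{72\,\mu^2} \tag{7}$$

(Supplementary Note 3). At $\mu=1$ this gives $P\le0.9968$. The impurity in the last row of Table 2 is at least four times smaller. By Theorem 1, a long enough uniform fiber goes below the floor (7) at every $\mu>0$.

**Heralded single-photon source.** The output is a product of two-mode squeezed vacua whose occupations $n_1\ge n_2\ge\dots$ are the eigenvalues of $N$. By (6), $\sum_{j>1}n_j\le\mu\eta^2$. An ideal number-resolving detector therefore finds exactly one idler photon with probability

$$p_1=\prod_k\frac1{1+n_k}\sum_j\frac{n_j}{1+n_j}\ \ge\ e^{-\mu\eta^2}\frac{n_1}{(1+n_1)^2}.$$

The heralded signal state is proportional to $N/(1+N)$. This operator is at most $N$, and its trace is at least $\mu/(1+\mu)$. Its fidelity with one photon in the mode $\varphi$ thus satisfies

$$\mathcal F\ge1-(1+\mu)\eta^2 .$$

The last row of Table 2 gives $p_1\ge0.2498$ and $\mathcal F\ge0.9992$. As $\eta\to0$, the source reaches the limit of [4].

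The mode $\varphi$ is transform-limited and does not depend on the gain, the length or the disorder profile. Sources with the same $\tau$, $\ell$ and signal frequency therefore emit the same signal mode, to within (6). The idler has the same purity, but its mode can differ between fibers.

## Discussion

We have shown that a Raman-free fiber with a single pump can emit into one Schmidt mode to any desired accuracy, at any prescribed brightness. The scheme needs no taper, cavity or narrow filter. The bound treats Kerr phases, dispersion, disorder and time ordering together, whereas [6,7] work to first order in pair generation.

The advance concerns purity at a given brightness, and it is theoretical. For noiseless linear detectors, Gaussian statistics give $\mathrm{CAR}=1+P+1/\mu$, so the usual trade-off between CAR and brightness remains. We claim no improvement of the measured CAR or $g_H^{(2)}(0)$ of [1].

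Several limits would matter in an experiment:

- **Higher-order dispersion.** At $\tau=30$ fs and detuning $1/\tau$, the cubic signal term is about 15% of the quadratic one, and the quadratic idler term is about 12% of the linear one. Their effect could exceed the impurities in Table 2. Theorem 2 shows that it vanishes for longer pulses, but gives no rate and assumes a stationary pump.
- **Loss.** Loss is not modeled. The longer entries of Table 2 require very low loss in a small core.
- **Disorder and tuning.** At fixed disorder, $\delta$ grows with $\tau$, so the bound is best at a finite length. The matching conditions also restrict pressure tuning.

The 2 m design, which operates within the brightness range of [1], would be the natural first test.

## Supplementary Note 1: proof of Theorem 1

We compare $V$ with a rank-one operator, bound the residual, and propagate the error. The argument is a quantitative weak-coupling estimate in the spirit of Davies [17].

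**a. Eliminating the idler.** Extend $\theta$ continuously by constants outside $[0,L]$, and set $a=0$ for $z<0$. Label the idler input by the position $s$ at which it crosses the soliton center: $\hat c(s)=\varepsilon^{-1/2}c(0,-s/\varepsilon)$. Let $S_xu(t)=u(t-x)$. Integrating the idler equation along its characteristics gives

$$\partial_za=-iHa+\mathcal Ma+i\sqrt\Gamma e^{i\theta(z)}\Pi F\hat c(z-\varepsilon t),$$

$$(\mathcal Ma)(z)=\Gamma\int_0^\infty e^{i\theta(z)-i\theta(z-\varepsilon x)}C(x)\,a(z-\varepsilon x)\,dx,\qquad C(x)=\Pi FS_xF^*\Pi .$$

The kernel satisfies $\|C(x)\|\le\sup_tf(t)f(t-x)=m(x)$, where $m(x)=\frac34\mathrm{sech}^4(x/2)$. With $q=2\ln2-\frac12<0.8863$, we will use

$$\int_0^\infty\! m=1,\quad \int_0^\infty\! xm=2\!\int|t|f^2=q,\quad \int t^2f^2=\frac{\pi^2-6}{12}<0.568^2,\quad \int T^2\varphi^2=\frac1{2\ell+1}.$$

Let $d=\|f-\varphi\|$, which vanishes at $\ell=2$. The quantity $4\|\partial_\ell\varphi\|^2$ is the second derivative in $\ell$ of $\ln\int\mathrm{sech}^{2\ell}t\,dt$. Evaluating this beta integral gives

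$$4\|\partial_\ell\varphi\|^2=\sum_{k\ge0}\frac{(-1)^k}{(\ell+k/2)^2}\le1.8^{-2}-2.3^{-2}+2.8^{-2}<\tfrac14,$$

since the alternating sum decreases with $\ell$. Hence $d\le|\ell-2|/4$.

Write $V(z;s)$ for the signal vector that multiplies $\hat c(s)$. The Hilbert–Schmidt norm is $\|V(z)\|_2^2=\int\|V(z;s)\|^2ds$. We have $V=V_1+\mathcal IV$, where $V_1$ is the solution without $\mathcal M$ and

$$(\mathcal IV)(z)=\int_0^ze^{-iH(z-z')}(\mathcal MV)(z')\,dz'.$$

Let $g(r)=e^{\Gamma r/2}$ for $r>0$, and $g(r)=0$ otherwise. Our comparison operator is

$$V_0(z;s)=i\sqrt\Gamma e^{i\theta(s)}g(z-s)\,\varphi\quad(s>0),$$

with $V_0=0$ for $s<0$. It has $\|V_0(z)\|_2^2=e^{\Gamma z}-1$.

Let $\chi$ be the indicator function of $(0,z)$. Since $g(r)=1+\frac\Gamma2\int_0^rg$ for $r>0$, the residual $\rho=V_1+\mathcal IV_0-V_0$ is the sum of

$$\rho_1=V_1-i\sqrt\Gamma e^{i\theta(s)}\chi(s)\varphi,\qquad \rho_2=\int_0^ze^{-iH(z-z')}\big(\mathcal M-\tfrac\Gamma2\big)V_0\,dz'.$$

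**b. Two estimates along an idler trajectory.** Take a unit vector $\xi$ in the band, and let $u(z')=e^{-iH(z'-z)}\xi$. In this step, integrals over $t$ follow the line $z'=s+\varepsilon t$. With $\Lambda=\sqrt{10/9}$, we claim that

$$\int|u|^2dt\le\Lambda^2,\qquad \Big|\langle\xi|\varphi\rangle-\int u^*(1-2i\ell\varepsilon T)\varphi\,dt\Big|\le\Lambda\varepsilon^{3/2}. \tag{8}$$

Factor $H=Q^\dagger Q$ with $Q=\partial_t+\ell T$, so that $Q\varphi=0$. Define $u_0=u$, $u_1=Qu$, $u_2=Q^\dagger u_1$, $u_3=Qu_2$, and so on. Each $u_k$ solves a Schrödinger equation with a real potential, and $\|u_k\|\le E_c^{k/2}$. Moreover,

$$\sup|u_k|^2\le\|u_k\|\,\|\partial_tu_k\|\le E_c^k(\sqrt{E_c}+\ell). \tag{9}$$

The continuity equation gives

$$\frac{d}{dt}\int_{-\infty}^t|u_k(s+\varepsilon t,t')|^2dt'=|u_k|^2\mp2\varepsilon\,\mathrm{Im}(u_k^*u_{k+1}).$$

Let $X_k$ be the $L^2$ norm of $u_k$ on a finite segment of the line. The integral on the left lies between $0$ and $E_c^k$, so $X_k^2\le E_c^k+2\varepsilon X_kX_{k+1}$.

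The supremum $X=\sup_kX_kE_c^{-k/2}$ is finite by (9). It obeys $X^2\le1+2\varepsilon\sqrt{E_c}\,X^2$. As $2\varepsilon\sqrt{E_c}\le2\sqrt\varepsilon\le0.1$, we get $X\le\Lambda$ on every segment. This proves the first claim.

The continuity equation for $u^*\varphi$, integrated over the whole line, gives

$$\langle\xi|\varphi\rangle=\int u^*\varphi\,dt-i\varepsilon\int u_1^*\varphi\,dt .$$

Along the line, $u_1=(d/dt+\ell T)u+i\varepsilon u_2$ and $u_2=(-d/dt+\ell T)u_1-i\varepsilon u_3$. Two integrations by parts yield

$$\int\varphi u_1\,dt=2\ell\int T\varphi u\,dt+\varepsilon^2\int\varphi u_3\,dt .$$

The remainder in (8) is therefore at most $\varepsilon^3\Lambda E_c^{3/2}\le\Lambda\varepsilon^{3/2}$.

**c. Direct emission.** By definition,

$$\langle\xi|V_1(z;s)\rangle=i\sqrt\Gamma\int\chi(s+\varepsilon t)e^{i\theta(s+\varepsilon t)}u^*(s+\varepsilon t,t)F(t)\,dt .$$

We apply (8) and the Cauchy–Schwarz inequality, and maximize over $\xi$. With norms taken in $t$,

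$$\begin{aligned}
\frac{\|\rho_1(z;s)\|}{\Lambda\sqrt\Gamma}\le{}&\big\|[\chi(s+\varepsilon t)-\chi(s)]f\big\|+\big\|[\theta(s+\varepsilon t)-\theta(s)]f\big\|\\
&+\chi(s)\Big(\|F-(1-2i\ell\varepsilon T)\varphi\|+\varepsilon^{3/2}\Big).
\end{aligned}$$

The squares of the two square brackets integrate over $s$ to at most $2\varepsilon|t|$ and $t^2\delta^2L$, respectively. The hypotheses imply $h<2\ell$. Expanding $e^{-i\varepsilon hT}$ then bounds the last parenthesis by

$$J_1=d+\frac{(2\ell-h)\varepsilon}{\sqrt{2\ell+1}}+\frac{h^2\varepsilon^2}2+\varepsilon^{3/2}.$$

Using $\Gamma z\le e^{\Gamma z}-1$, we obtain

$$\|\rho_1(z)\|_2\le\sqrt G\,J_0+\Lambda J_1\sqrt{e^{\Gamma z}-1},\qquad J_0=\Lambda\Big(\sqrt{qL_w/L}+0.568\,\delta\Big). \tag{10}$$

**d. Time ordering.** We have $\int_0^\infty C(x)\varphi\,dx=\Pi\big(F\int_{-\infty}^tF^*\varphi\big)$. Replacing $f$ by $\varphi$ in both factors changes this vector by at most $2d$ in norm.

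Dropping the phases then changes it by at most $h\varepsilon/\sqrt{2\ell+1}$. This follows from Jensen's inequality and

$$\iint_{t'<t}(T-T')^2\varphi^2(t)\varphi^2(t')\,dt\,dt'=\frac1{2\ell+1}.$$

Under the measure $\varphi^2dt$, the function $\int_{-\infty}^t\varphi^2$ is uniformly distributed on $[0,1]$. Therefore

$$\int_0^\infty C(x)\varphi\,dx=\tfrac12\varphi+Z+Z',$$

with $Z\perp\varphi$, $\|Z\|\le1/\sqrt{12}$ and $\|Z'\|\le2d+h\varepsilon/\sqrt{2\ell+1}$.

Fix $0<s<z$ and put $r=z-s$. Apart from the factor $i\sqrt\Gamma e^{i\theta(s)}$, the vector $\rho_2(z;s)$ has four contributions.

1. The vector $Z$ contributes $\Gamma(\Gamma/2+iH)^{-1}(e^{\Gamma r/2}-e^{-iHr})Z$. The spectral gap bounds its norm by $\Gamma g(r)/[\sqrt3(2\ell-1)]$.
2. The vector $Z'$ contributes at most $G\|Z'\|g(r)$.
3. The delay in $g$ contributes at most $q\Gamma\varepsilon g(r)$. Indeed $g$ is nondecreasing, so $\int_0^r|g(r')-g(r'-\varepsilon x)|dr'\le\varepsilon xg(r)$.
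4. The phase in $\mathcal M$ contributes at most $qG\delta g(r)$, because $\int|\theta(z')-\theta(z'-\varepsilon x)|dz'\le x\delta L$.

Integrating over $s$ gives $\|\rho_2(z)\|_2\le J_2\sqrt{e^{\Gamma z}-1}$, where

$$J_2=\frac{\kappa^2\varepsilon}{\sqrt3(2\ell-1)}+q\kappa^2\varepsilon^2+G\Big(2d+\frac{h\varepsilon}{\sqrt{2\ell+1}}+q\delta\Big). \tag{11}$$

**e. Propagating the error.** Let $\mathcal G(z,z')$ be the Green function of $\partial_z+iH-\mathcal M$. It describes a classical solution of (4) with $c(z')=0$.

Such a solution conserves $\|a\|^2-\|c\|^2$. The Cauchy–Schwarz inequality along the idler characteristics gives $\|c(z)\|^2\le\Gamma\int_{z'}^z\|a\|^2$. Grönwall's inequality then yields $\|\mathcal G(z,z')\|\le e^{\Gamma(z-z')/2}$.

The error $Y=V-V_0$ solves $Y=\rho+\mathcal IY$, so

$$Y(L)=\rho(L)+\int_0^L\mathcal G(L,z)(\mathcal M\rho)(z)\,dz .$$

We have $\|(\mathcal M\rho)(z)\|_2\le\Gamma\sup_{z'\le z}\|\rho(z')\|_2$ and $e^{\Gamma(L-z)/2}\sqrt{e^{\Gamma z}-1}\le\sqrt{\mu_0}$. With (10) and (11), these give

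$$\|Y(L)\|_2\le\sqrt G\,(2e^{G/2}-1)J_0+(1+G)\sqrt{\mu_0}\,(\Lambda J_1+J_2).$$

Both $G/(1-e^{-G})$ and $(2-e^{-G/2})^2$ are at most $1+G$. The second inequality follows from $G=-2\ln(1-y)\ge2y+y^2$, with $y=1-e^{-G/2}$. Hence

$$\|Y(L)\|_2\le(1+G)(J_0+\Lambda J_1+J_2)\sqrt{\mu_0}.$$

**f. Constants.** The hypotheses give $h\le3.52$, $\kappa^2\le8.27$ and

$$\frac{\kappa^2}{\sqrt3(2\ell-1)}\le0.4h\le\frac{\Lambda h}{\sqrt{2\ell+1}} .$$

The terms of $J_0+\Lambda J_1+J_2$ are bounded as follows.

- The terms linear in $\varepsilon$ and free of $G$ sum to at most $2\ell\Lambda\varepsilon/\sqrt{2\ell+1}<2\varepsilon$.
- The higher powers of $\varepsilon$ add less than $0.09\varepsilon$, and the term in $G\varepsilon$ is below $1.9G\varepsilon$.
- The terms in $\delta$ and $d$ sum to at most $(1+G)(\delta+2d)$.
- The coefficient of $\sqrt{L_w/L}$ is $\Lambda\sqrt q<1$.

Thus $\|V-V_0\|_2\le\eta\|V_0\|_2$ at $z=L$, which gives the bounds on $\mu$.

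It also shows that the sine of the Hilbert–Schmidt angle between $V$ and $V_0$ is at most $\eta$. Since $V_0$ has range $\mathbb C\varphi$, we obtain $\|(1-|\varphi\rangle\langle\varphi|)V\|_2\le\eta\|V\|_2$. This is the second bound in (6). The third follows from $\mathrm{tr}N^2\ge\langle\varphi|N|\varphi\rangle^2$. ∎

## Supplementary Note 2: proof of Theorem 2

**a. Signal.** The additional signal dispersion and the change in the well replace $H$ by $H+W$, with $W$ self-adjoint. Derivatives are bounded on the fixed band, so $\|W\|=O(\varepsilon)$. We absorb $\langle\varphi|W|\varphi\rangle$ into $\theta'$, which changes $\delta$ by $O(\varepsilon^2)$. Then $W\varphi\perp\varphi$.

Repeat Note 1 with $\mathcal M-iW$ in place of $\mathcal M$. As in item 1 of step d, the gap bounds the new contribution to $J_2$ by $2\|W\|/3$. The bound on $\mathcal G$ is unchanged. Step e acquires a factor of at most $1+\|W\|/\Gamma=O(1)$. Hence $\|V-V_0\|_2=O(\varepsilon+\delta)$, and $N$ has the stated limit.

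**b. Idler and pump shape.** The remaining changes affect the signal only through the kernel $C$, which becomes

$$\tilde C(x)=\Pi\tilde fe^{-ixK}\tilde f^*\Pi .$$

Here $\tilde f=f+O(\varepsilon e^{-3|t|/2})$. The operator $K$ is the scaled idler dispersion $k(p)$, with $p=-i\partial_t$, plus a real potential of size $O(\varepsilon)$. As $\tau\to\infty$, $k(p)\to p$ pointwise, so $e^{-ixK}\to S_x$ strongly.

For large $\tau$, the strip hypothesis gives $\mathrm{Im}\,k(p-i)\le-\sigma_{\min}/\sigma$. Exponential weights commute with the potential, so the Combes–Thomas argument [18] yields

$$\|e^{-t}e^{-ixK}e^{t}\|\le e^{-x\sigma_{\min}/\sigma}\qquad(x>0).$$

By (9), multiplication by any $v\in L^2$ satisfies $\|\Pi v\|_2^2\le(\sqrt{E_c}+\ell)\|v\|^2$. Taking $v=\tilde fe^{\pm t}$ and using $\tilde C(-x)=\tilde C(x)^\dagger$, we find that the trace norm $\|\tilde C(x)\|_1$ decays exponentially in $|x|$, uniformly in $\tau$. The same holds for $C$.

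Strong convergence between Hilbert–Schmidt factors implies trace-norm convergence. Both kernels therefore tend to $\Pi fS_xf\Pi$ at each $x$. By dominated convergence,

$$\Delta=\int\|\tilde C(x)-C(x)\|_1dx\to0 .$$

Grönwall's inequality bounds both Green functions uniformly at fixed $G$, and Duhamel's formula makes their difference $O(\Delta)$. Finally,

$$N=\frac\Gamma\varepsilon\int_0^L\!\!\int_0^Le^{i\theta(z)-i\theta(z')}\,\mathcal G(L,z)\,C\Big(\frac{z-z'}\varepsilon\Big)\,\mathcal G(L,z')^\dagger\,dz\,dz',$$

and the same formula holds in the extended model. The two coherence operators thus differ by $O(\Delta)$ in trace norm. ∎

## Supplementary Note 3: proof of Eq. (7)

In both ideal schemes, the coupling is a function of the signal's retarded time multiplied by a function of the idler's retarded time. We remove the phases of these two functions and use their normalized cumulative squared moduli as coordinates. The equations become $\partial_ya=rc$ and $\partial_xc=ra$ on the unit square, with constant $r$.

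Iteration gives the Bessel kernel known from transient Raman amplification [19]. After reflecting $y$,

$$V(x,y)=rI_0(2r\sqrt{xy})=\sum_{k\ge0}\frac{r^{2k+1}}{k!^2}x^ky^k .$$

Each term is a positive operator. The first two have determinant $r^4/12$ on the span of $1$ and $x$. The two largest eigenvalues of $V$ therefore have product at least $r^4/12$, so $n_1n_2\ge r^8/144$.

Since $\binom{2k}{k}\le(k+1)!$,

$$\mu=\sum_{k\ge0}\binom{2k}{k}\frac{r^{2k+2}}{(k+1)!^2}\le e^{r^2}-1 .$$

Combining these bounds with $1-P\ge2n_1n_2/\mu^2$ proves (7). ∎
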